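\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\G}{\mathbb{G}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\T}{\mathbb{T}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\slt}{\mathfrak{sl}_2}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Gm}{G_{\mathsf{m}}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\ev}{{\mathsf{ev}}}
\newcommand{\hy}{\mathsf{hy}}
\newcommand{\Lie}{\mathsf{Lie}}
\newcommand{\Ker}{\mathsf{Ker}}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\End}{\underline{\mathsf{End}}}
\newcommand{\Cl}{\mathsf{Cl}}
\newcommand{\rk}{\mathsf{rk}}
\renewcommand{\dim}{\mathsf{dim}}
\newcommand{\Deltaa}{\triangle}
\newcommand{\eve}{{\bar{0}}}
\newcommand{\odd}{{\bar{1}}}
\newcommand{\qedd}{\hfill$\blacksquare$}

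\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{deff}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\begin{document}
\title[Restricted weights of quasireductive supergroups]{Restricted weights and Steinberg's tensor product theorem for all split quasireductive supergroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\G$ be any split quasireductive supergroup over any field of odd characteristic.
For every choice of positive roots, we determine by explicit inequalities the highest weights of the simple $\G$-supermodules, and those for which the supermodule stays simple over a Frobenius kernel.
We prove Steinberg's tensor product theorem with no assumption on the odd roots or on the field.
It decomposes every simple supermodule, after a central extension if the derived group of the even part is not simply connected.
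\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}\label{sec:Intro}
Let $G$ be a split connected reductive group over a field $\Bbbk$ of characteristic $p>0$.
Two basic properties of a simple highest weight module $L(\lambda)$ can be read off from the integers $\langle\lambda,\alpha^\vee\rangle$, where $\alpha$ runs over the simple roots.
The module is finite-dimensional exactly when these integers are non-negative.
It is simple over the Frobenius kernel $G_r$ exactly when they are also less than $p^r$.
For a weight $\lambda$ of the latter kind and a dominant weight $\mu$, Steinberg's tensor product theorem gives
$L(\lambda+p^r\mu)\cong L(\lambda)\otimes L(\mu)^{[r]}$.
If the derived group of $G$ is simply connected, then every simple $G$-module has this form; see \cite[Part~II, Chapter~3]{Jan03}.
\medskip

Now let $p>2$, and let $\G$ be a split quasireductive supergroup, that is, an algebraic supergroup whose even part $G$ is as above.
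The simple $\G$-supermodules $L(\lambda)$ are indexed by a subset $\X(T)^\flat$ of the set $\X(T)_+$ of dominant weights \cite{Shi20}.
This subset has been computed family by family: for $\mathbb{GL}(m|n)$ in \cite{BruKuj03}, for the queer supergroups in \cite{BruKle03}, for the ortho-symplectic supergroups in \cite{ShuWan08}, and for the exceptional ones in \cite{CheShuWan19}.
Tensor product theorems for the first three families are due to Kujawa \cite{Kuj06}, Brundan and Kleshchev \cite{BruKle03}, and Shu and Wang \cite{ShuWan08}.
Kannan \cite{Kan24} extended the first of these to general linear groups in the Verlinde category.

The closest earlier result is the general tensor product theorem of Shibata \cite[Section~5.4]{Shi24}.
It has three limitations:
\begin{enumerate}
\item the root system must have a \emph{special base}, which already fails for $\mathrm{SpO}(2|3)$ (Example~\ref{ex:main}\eqref{ex:spo});
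\item the field must be perfect, and algebraically closed if zero is a weight of $\Lie(\G)_\odd$;
\item the highest weight must be given as $\lambda'+p^r\mu$ with $\lambda',\mu\in\X(T)^\flat$, where $\lambda'$ satisfies a restriction which implies $\langle\lambda',\alpha^\vee\rangle\leq p^r$.
\end{enumerate}
The third limitation cannot be removed without a new notion of restricted weight.
Indeed, $L(\lambda)$ can be simple over $\G_1$ with $\langle\lambda,\alpha^\vee\rangle$ arbitrarily large (Example~\ref{ex:main}\eqref{ex:heis}).

In this paper we remove all three.
To each even simple root $\alpha$ we attach a function $d_\alpha:\X(T)\to\mathbb{Z}$ (Definition~\ref{def:d}).
It differs from $\langle-,\alpha^\vee\rangle$ by a term which depends only on the weight modulo $p$ and is computed from ranks of bilinear forms on the odd root spaces.
We prove that
\begin{align*}
\lambda\in\X(T)^\flat &\iff d_\alpha(\lambda)\geq0\ \text{ for all }\alpha,\\
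L(\lambda)\text{ is simple over }\G_r &\iff 0\leq d_\alpha(\lambda)<p^r\ \text{ for all }\alpha
\end{align*}
(Theorems~\ref{thm:dominant} and~\ref{thm:main}).
For every $\lambda'$ of the second kind and every $\mu\in\X(T)_+$, we obtain
\[
L(\lambda'+p^r\mu)\cong L(\lambda')\otimes L_\ev(\mu)^{[r]},
\]
where $L_\ev(\mu)$ is the simple $G$-module of highest weight $\mu$.
If the derived group of $G$ is simply connected, then \emph{every} $L(\lambda)$ decomposes in this way, with $\langle\mu,\alpha^\vee\rangle=\lfloor d_\alpha(\lambda)/p^r\rfloor$, and every simple $\G_r$-supermodule extends to $\G$.
For arbitrary $G$ the decomposition exists after a central extension by a torus.
Such an extension is needed already for $\mathrm{PGL}_2$.

The reduction to rank one by odd reflections follows Penkov and Serganova \cite{PenSer94}, who treated arbitrary finite-dimensional Lie superalgebras in characteristic zero.
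Odd reflections in characteristic $p$ were used in \cite{BruKuj03,ShuWan08,CheShuWan19}.
The supergroups with even part $\SL_2$ were recently described by Zubkov \cite{Zub26}.
Our main new step is to find all highest weights for the central extensions of these supergroups by tori (Proposition~\ref{prp:rank-one}).
The answer is a single inequality, with one exception in characteristic $3$.

\subsection*{Organization of this paper}
Section~\ref{sec:Prelim} sets up highest weight theory and its behavior under field extension.
Section~\ref{sec:rank-one} solves the problem in rank one.
In Section~\ref{sec:weights}, we define the functions $d_\alpha$, determine $\X(T)^\flat$ and give examples.
In Section~\ref{sec:Ste}, we combine this with Clifford theory to prove the tensor product theorem (Theorem~\ref{thm:main} and Corollary~\ref{cor:main}).

\section{Preliminaries}\label{sec:Prelim}
The base field $\Bbbk$ is any field of characteristic $p>2$.
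Algebraic groups and supergroups are affine group (super)schemes of finite type.
We write $\hy(\G)$ for the super-hyperalgebra of $\G$, and $\End(M)$ for the superalgebra of all linear endomorphisms of a superspace $M$.
For a symmetric bilinear form $b$ on $V$, the Clifford superalgebra $\Cl(V,b)$ has the relations $xy+yx=b(x,y)$.
Our other notation mostly follows \cite{Shi24}.

\subsection{Harish-Chandra pairs}
A \emph{Harish-Chandra pair} $(G,V)$ consists of an algebraic group $G$ and a finite-dimensional $G$-module $V$, together with a symmetric equivariant bilinear map $[\;,\;]:V\times V\to\Lie(G)$ such that $[x,x]x=0$ for all $x\in V$.

\begin{thm}[{\cite{Mas05}, \cite[Theorem~29]{Mas12}, \cite[Theorem~6.1]{MasShi18}}]\label{thm:HC}
The functor $\G\mapsto(\G_\ev,\Lie(\G)_\odd)$ is an equivalence from algebraic supergroups to Harish-Chandra pairs.
We have $\O(\G)\cong\O(\G_\ev)\otimes\bigwedge(\Lie(\G)_\odd^*)$ as augmented superalgebras.
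The ordered square-free monomials in a basis of $\Lie(\G)_\odd$ form a basis of $\hy(\G)$ as a left or right $\hy(\G_\ev)$-module.
\end{thm}

Apply the equivalence to homomorphisms into general linear supergroups.
It shows that a finite-dimensional $\G$-supermodule is a $\G_\ev$-supermodule $M$ with an equivariant linear map $\Lie(\G)_\odd\to\End(M)_\odd$ such that $xy+yx=[x,y]$ on $M$.

\subsection{Split quasireductive supergroups}
From now on, $\G$ is an algebraic supergroup whose even part $G$ is a connected reductive group with a split maximal torus $T$.
Unlike \cite{Shi20,Shi24}, we do not require a $\mathbb{Z}$-form of $\G$.
Put $\g:=\Lie(\G)$, with weight spaces $\g^\gamma$, and put $\h_\odd:=\g_\odd^{\mathbf 0}$.
By a \emph{root} we mean a non-zero weight of $\g$.
The sets of even and odd roots are $\Deltaa_\eve$ and $\Deltaa_\odd$.

The split $\mathbb{F}_p$-form of $G$ gives a Frobenius endomorphism $F$ with $F(t)=t^p$ on $T$ and $dF=0$.
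So $F^r$ extends to a homomorphism $F^r:\G\to G$.
Its kernel is the Frobenius kernel $\G_r$, which has the pair $(G_r,\g_\odd)$.
The pullback along $F^r$ of a $G$-module $E$, regarded as purely even, is denoted by $E^{[r]}$.
We also put $\G_\infty:=\G$.

Let $\xi\in\Hom(\X(T),\mathbb{R})$.
The even roots on which $\xi$ is zero, positive or negative define a Levi subgroup $G^\xi\supset T$ and unipotent subgroups $U^\pm_\xi$ of $G$.
Adding the corresponding weight spaces of $\g_\odd$, we get super-subgroups $\G^\xi$ and $\U_\xi^\pm$.
The multiplication $\U_\xi^-\times\G^\xi\times\U^+_\xi\to\G$ is bijective on tangent spaces at the identity.
By Theorem~\ref{thm:HC}, the completed local superalgebras of both sides are formal power series superalgebras, so it identifies them.
Hence multiplication gives
\begin{equation}\label{eq:tri}
\hy(\G)\cong\hy(\U_\xi^-)\otimes\hy(\G^\xi)\otimes\hy(\U_\xi^+),
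\end{equation}
and the same holds for the $r$-th Frobenius kernels.

A \emph{chamber} is a connected component of the complement of the root hyperplanes $\gamma^\perp$ in $\Hom(\X(T),\mathbb{R})$.
For $\xi$ in a chamber $C$, we write $\U_C^\pm:=\U_\xi^\pm$; in this case $\T:=\G^\xi$ has the pair $(T,\h_\odd)$.
We fix an arbitrary chamber $C_0$, which amounts to choosing the positive roots.
Let $\Psi_\eve$ be the resulting set of simple roots of $G$.

\subsection{Highest weight supermodules}
A \emph{$\hy(\G)$-$T$-supermodule} is an $\X(T)$-graded $\hy(\G)$-supermodule $M=\bigoplus_\nu M^\nu$ such that $\hy(T)$ acts on $M^\nu$ through $\nu$.
Locally finite $\hy(G)$-$T$-modules are the same as $G$-modules \cite[Part~II, 1.20]{Jan03}.
Thus, by Theorem~\ref{thm:HC}, finite-dimensional $\hy(\G)$-$T$-supermodules are the same as finite-dimensional $\G$-supermodules.

For $\lambda\in\X(T)$, extend $d\lambda$ from $\Lie(T)$ to $\g_\eve$ by zero on the root spaces, and set
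\[
b^\lambda(x,y):=d\lambda([x,y])\qquad(x,y\in\g_\odd).
\]
This form is additive in $\lambda$, and it pairs $\g_\odd^\gamma$ only with $\g_\odd^{-\gamma}$.
The $\T$-supermodules of weight $\lambda$ are the supermodules over $\Cl(\h_\odd,b^\lambda)$.
The radical of the form on $\h_\odd$ generates a nilpotent ideal with central simple quotient.
So there is a unique simple supermodule $\uu(\lambda)$ up to parity change, and it remains semisimple over the algebraic closure $\overline\Bbbk$ (see \cite[Section~4.1]{Shi20}).
We make the same choice of simple Clifford supermodule for all weights which give the same form on $\h_\odd$.

Let $C$ be a chamber, let $1\leq r\leq\infty$, and let $E$ be a finite-dimensional $\T$-supermodule of weight $\lambda$.
Let $\U_C^+$ act trivially on $E$, and form the graded supermodule
\[
M:=\hy(\G_r)\otimes_{\hy((\T\U_C^+)_r)}E\cong\hy((\U_C^-)_r)\otimes E.
\]
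Let $M'$ be the sum of its weight spaces other than $M^\lambda=E$.
The largest super-submodule contained in $M'$ is $\{v\mid \hy(\G_r)v\subset M'\}$, which is graded.
Denote the quotient by $\mathcal{L}_{C,r}(E)$, and put
\[
L_C(\lambda):=\mathcal{L}_{C,\infty}(\uu(\lambda)),\qquad
L(\lambda):=L_{C_0}(\lambda),\qquad
L_r(\lambda):=\mathcal{L}_{C_0,r}(\uu(\lambda)).
\]
The following facts are standard; compare \cite[Sections~5.1 and 5.2]{Shi24} and, for field extensions, \cite{Hay23}.

\begin{lemm}\label{lem:hw}
Let $\lambda\in\X(T)$ and $r<\infty$.
\begin{enumerate}
\item\label{hw1} $L_C(\lambda)$ is a simple $\hy(\G)$-$T$-supermodule with finite-dimensional weight spaces.
Up to parity change, it is the only simple one which has a non-zero $\hy(\U_C^+)$-invariant vector of weight $\lambda$.
\item\label{hw2} $L_r(\lambda)$ is a simple $\G_r$-supermodule and a subquotient of $L(\lambda)$.
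As a $\G_r$-supermodule it depends only on $\lambda$ modulo $p^r\X(T)$.
Up to parity change, all simple $\G_r$-supermodules arise in this way.
\item\label{hw3} Let $c$ be the length of $\uu(\lambda)\otimes\overline\Bbbk$.
The dimensions of $L(\lambda)$ and $L_r(\lambda)$ are $c$ times the dimensions of the corresponding simple supermodules for $\G_{\overline\Bbbk}$.
\end{enumerate}
\end{lemm}
\begin{proof}
Take $E=\uu(\lambda)$ above.
Every proper graded super-submodule of $M$ lies in $M'$.
If $r<\infty$, then $M'=IM$ for the nilpotent augmentation ideal $I$ of $\hy((\U_C^-)_r)$, and $M/M'$ is simple over $\T_r$.
By Nakayama's lemma, every proper super-submodule then lies in $M'$, whether or not it is $\X(T)$-graded.
So in both settings $\mathcal{L}_{C,r}(E)$ is the unique simple quotient of $M$.

The invariant vectors of a given weight form a Clifford supermodule.
If it is non-zero, it contains the simple one up to parity change.
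Non-zero invariant vectors always exist in a non-zero $\G_r$-supermodule.
Also, $\hy(\G_r)L(\lambda)^\lambda$ is a non-zero quotient of $M$.
This gives \eqref{hw1} and \eqref{hw2}.
Finally, $\mathcal{L}_{C,r}$ commutes with direct sums and with field extensions, which gives \eqref{hw3}.
\end{proof}

We call $\lambda$ the \emph{$C$-highest weight} of $L_C(\lambda)$; it is the unique weight at which the elements of $C$ take their maximum.
The simple $\G$-supermodules, up to parity change, are the $L(\lambda)$ with $\lambda$ in
\[
\X(T)^\flat:=\{\lambda\in\X(T)\mid\dim(L(\lambda))<\infty\}.
\]
This is the set denoted by the same symbol in \cite{Shi20,Shi24}.

\section{Supergroups of Semisimple Rank One}\label{sec:rank-one}
In this section, $\Bbbk$ is algebraically closed and $(\SL_2,V)$ is a Harish-Chandra pair, whose bracket we write as $\{\;,\;\}$.
Let $e,h,f$ be the standard basis of $\slt$.
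Weights are identified with integers, and $V_i$ is the weight space of weight $i$.
Since $\slt$ is simple, it acts trivially on a module as soon as $h$ does.
We use the $\SL_2$-submodules
\[
K:=\slt V,\qquad N:=\{x\in V\mid\slt x=0\}.
\]

\subsection{Structure of the odd part}
Modulo the radical of the bracket, the three cases below are the supergroups $\mathrm{SpO}(2|1)$, $\HH(0\oplus2)$ and $\HH(3/1)$ of Zubkov's classification \cite{Zub26}.
We need the structure of $V$ itself, so we include a direct proof.

\begin{lemm}\label{lem:structure}
If $\{V,V\}\neq0$, then $\{K,V\}=\slt$ and one of the following holds.
\begin{itemize}
\item[(B)] $V=K\oplus N$, $K\cong L_\ev(1)$ and $\{N,V\}=0$.
\item[(Q)] $V=K\oplus N$, $K\cong\slt$ and $\{K,K\}=\{N,N\}=0$.
Identifying $K$ with $\slt$, we have $\{x,a\}=\phi(x)a$ for $x\in N$ and $a\in K$, where $\phi\in N^*$ is $\SL_2$-invariant.
\item[(E)] $p=3$, $K\cong L_\ev(1)$ and $\{N,V\}=0$.
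The weights of $V/(K\oplus N)$ are $\pm3$, each with multiplicity one, and $fx$ spans $K_1$ for every $x\in V_3\setminus N$.
\end{itemize}
Case \textup{(E)} occurs if and only if $\{V_3,V_{-1}\}\neq0$.
\end{lemm}
\begin{proof}
By equivariance, $\{V,V\}=\slt$.
An equivariant map from a trivial $\slt$-module to $\slt$ is zero.
So the bracket does not factor through $V/K$, and $\{K,V\}=\slt$.

We first show that $h$ has rank at most $2$ on $V$.
Put $q(x):=\{x,x\}$, so that $q\neq0$ and $q(x)x=0$.
Suppose that some $q(x)$ is not nilpotent.
Then for $x$ in a dense open set, $q(x)$ is conjugate to a non-zero multiple of $h$.
Hence $\SL_2\cdot\Ker(h)$ is dense in $V$.
As $\Ker(h)$ is stable under the diagonal torus, its codimension is at most $2$.
If instead all $q(x)$ are nilpotent, then $\SL_2\cdot\Ker(e)$ is dense in $V$.
As $\Ker(e)$ is stable under a Borel subgroup, $e$ has rank at most $1$.
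So does its conjugate $f$, and again $h=ef-fe$ has rank at most $2$.

A simple $\SL_2$-module on which $\slt$ acts non-trivially has the form $L_\ev(a)\otimes L_\ev(a')^{[1]}$ with $0<a<p$.
The rank of $h$ on it is at least $2$, with equality only if $a'=0$ and $a\leq2$.
So $V$ has exactly one such composition factor, namely $L_\ev(a)$ with $a\in\{1,2\}$.
The Casimir element $h^2+2h+4fe$ commutes with $\SL_2$.
It acts by $a(a+2)$ on this factor and by zero on the others.
Unless $(a,p)=(1,3)$, its generalized eigenspaces give $V=K\oplus N$ with $K\cong L_\ev(a)$.

Let $a=2$.
The character of $S^2(K)$ shows that $L_\ev(2)$ is not among its composition factors, so $\{K,K\}=0$.
We also have $\{N,N\}=0$.
For $x\in N$, the map $\{x,-\}:K\to\slt$ is $\slt$-linear, hence scalar.
This is case (Q).

Let $a=1$.
For $x\in N$, the $\slt$-linear map $\{x,-\}:V\to\slt$ is zero, since all $\slt$-composition factors of $V$ have dimension at most $2$.
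Thus $\{N,V\}=0$, and (B) holds if $p\neq3$.

It remains to treat $(a,p)=(1,3)$.
Write $V_1=\Bbbk v$ and $V_{-1}=\Bbbk w$.
All other weights are divisible by $3$.
Hence $V_{3j}\subset N$ for $j\neq\pm1$, and $eV_3=0$.
In particular, $efx=fex+hx=0$ for $x\in V_3$.
Suppose that $ev\neq0$.
Then $fV_3=0$, so the submodule $N$ contains $V_3$, and hence $V_{-3}$.
Now $V=N\oplus\Bbbk v\oplus\Bbbk w$, and $e\in\{V,V\}$ forces $q(v)\in\Bbbk^\times e$.
This contradicts $q(v)v=0$.
Therefore $ev=0$, and by symmetry $fw=0$.
So $\Bbbk v\oplus\Bbbk w$ is $\slt$-stable, and it equals $K$ because $h$ kills the quotient.
Finally, $N_3=\Ker(f:V_3\to\Bbbk v)$ has codimension $0$ or $1$ in $V_3$.
These two possibilities give (B) and (E).

In cases (B) and (Q), we have $\{V_3,V\}=0$.
In case (E), an element $x\in V_3\setminus N$ generates $V$ modulo $N$.
So it does not lie in the proper submodule $\{y\mid\{y,K\}=0\}$, which contains $N$.
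Since $\{x,v\}$ has weight $4$, it is zero, and we conclude that $\{x,w\}\neq0$.
\end{proof}

\subsection{Heights of supermodules}
Let $\beta$ be an $\SL_2$-invariant symmetric bilinear form on $V$.
A \emph{$\beta$-module} is a non-zero finite-dimensional $\SL_2$-supermodule with an equivariant odd action of $V$ such that
\[
xy+yx=\{x,y\}+\beta(x,y)\qquad(x,y\in V).
\]
Equivalently, it is a supermodule for the pair $(\SL_2\times\Gm,V)$ with bracket $(\{\;,\;\},\beta)$, on which $\Gm$ acts with weight one.
Its \emph{height} is its largest weight $n$; all its weights then lie in $[-n,n]$.
The tensor product of a $\beta$-module and a $\beta'$-module is a $(\beta+\beta')$-module, and the heights add.
For a graded subspace $W\subset V$, set
\[
m(W):=\frac12\sum_{i>0}i\cdot\rk(\beta|_{W_i\times W_{-i}}).
\]

\begin{lemm}\label{lem:spin}
If $\{V,V\}=0$, then there is a $\beta$-module $\Sigma(V)$ of height $m(V)$.
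If moreover $\slt$ kills $V$, then it kills $\Sigma(V)$, and $p$ divides $m(V)$.
\end{lemm}
\begin{proof}
Divide by the radical of $\beta$ and, if necessary, add a non-degenerate trivial line.
So we may assume that $V$ is non-degenerate and of even dimension.
Then $\Cl(V,\beta)\cong\End(\Sigma)$ for a superspace $\Sigma$.
Since $\SL_2$ is simply connected, its action on this algebra lifts to $\Sigma$.
It fixes the parity operator up to sign, hence fixes it by connectedness.
The character of $\End(\Sigma)$ is that of $\bigwedge(V)$, whose largest weight is $2m(V)$.
So $\Sigma$ has height $m(V)$.
If $\slt$ kills $V$, then it acts on $\Sigma$ by scalars, hence by zero.
\end{proof}

For any bracket on $V$, let $V\to W$ be a map of $\SL_2$-modules, where $W$ carries an invariant symmetric form and is killed by $\slt$.
Then $\Sigma(W)$ is a module for the pulled back form on $V$, since $\{V,V\}$ acts on it by zero.

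For lower bounds, let $W\subset V$ be a graded subspace with $\{W,W\}=0$.
Choose weight vectors $x_1,\dots,x_s\in W$ of positive weights and $y_1,\dots,y_s\in W$ of the opposite weights, with $\beta(x_i,y_j)=\delta_{ij}$ and $s$ maximal.
The weights of the $x_i$ add up to $2m(W)$.

\begin{lemm}\label{lem:lower}
Let $M$ be a $\beta$-module of height $n$.
If $z\in\End(M)$ is non-zero, homogeneous of weight $l$, and supercommutes with all $y_j$, then $2n\geq2m(W)+l$.
In particular, $n\geq m(W)$.
\end{lemm}
\begin{proof}
Successive supercommutators with $y_1,\dots,y_s$ send the operator $x_1\cdots x_sz$ to $z$.
So this operator is non-zero, and its weight is at most $2n$.
\end{proof}

\begin{prop}\label{prp:rank-one}
Let $n\in\mathbb{Z}$.
In case \textup{(E)} with $n\equiv1\pmod 3$, a $\beta$-module of height $n$ exists if and only if $n\geq m(N)+3$.
In all other cases, including $\{V,V\}=0$, it exists if and only if $n\geq m(V)$.
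These bounds are integers.
\end{prop}
\begin{proof}
If $\{V,V\}=0$, use Lemma~\ref{lem:lower} with $W=V$, and the modules $\Sigma(V)\otimes L_\ev(j)$ for $j\geq0$.
So assume that $\{V,V\}\neq0$.
By invariance, $\beta(K,N)=0$.
If $K\cong L_\ev(1)$, then $\beta(K,K)=0$, since the invariant forms on $K$ are alternating.
As $K=\slt K$, invariance then gives $\beta(K,V)=0$.

\emph{Case} (B).
Here $m(V)=m(N)$, so Lemma~\ref{lem:lower} with $W=N$ gives the bound.
The bracket on $K$ is unique up to a scalar, so $(\SL_2,V/N)$ is the pair of $\mathrm{SpO}(2|1)$.
Its natural supermodule $P$ is a $0$-module of height $1$.
The modules $\Sigma(N)\otimes P^{\otimes j}$ have all the required heights.

\emph{Case} (Q).
We have $\beta(a,a')=c\,\mathsf{tr}(aa')$ on $K=\slt$ for some $c\in\Bbbk$.
Thus $m(V)=m(N)$ if $c=0$, and $m(V)=m(N)+1$ otherwise.
The subspace $W=K\oplus\Ker(\phi)$ satisfies $\{W,W\}=0$ and contains all $V_i$ with $i\neq0$.
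So Lemma~\ref{lem:lower} gives $n\geq m(V)$.

For $t\in\Bbbk$, consider the odd operators
\[
\theta=\begin{pmatrix}0&t\\1&0\end{pmatrix},\qquad
\eta=\begin{pmatrix}0&1\\0&0\end{pmatrix}
\]
on $\Bbbk^{1|1}$.
They satisfy $\theta^2=t$, $\eta^2=0$ and $\theta\eta+\eta\theta=1$.
On $P_t:=L_\ev(1)\otimes\Bbbk^{1|1}$, let $a\in K$ act by $a\otimes\theta$ and $x\in N$ by $\phi(x)\otimes\eta$.
Since $aa'+a'a=\mathsf{tr}(aa')$ on $L_\ev(1)$, this is a module of height $1$ for the form which is $t\,\mathsf{tr}(aa')$ on $K$ and zero on $N$.
The $\beta$-modules $\Sigma(N)\otimes P_c\otimes P_0^{\otimes j}$ have all heights greater than $m(N)$.
If $c=0$, then $\Sigma(N)$ is itself a $\beta$-module.

\emph{Case} (E).
By Lemma~\ref{lem:spin}, both $m(V)=m(V/K)$ and $m(N)$ are divisible by $3$.
Only the weights $\pm3$ contribute to their difference, and there the ranks differ by at most $2$.
Hence $m(V)-m(N)\in\{0,3\}$.
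The claim is therefore that the possible heights are the integers
\begin{equation}\label{eq:E}
n\geq m(V)\quad\text{with}\quad n\neq m(N)+1.
\end{equation}

Let $M$ be a $\beta$-module of height $n$.
Choose $x_i,y_i$ as above for $W=N$, and let $Y$ be the orthogonal complement of their span in $V$.
Since $\{N,V\}=0$, the elements of $Y$ supercommute with the $y_i$ on $M$.
The span of the $x_i,y_i$ is non-degenerate and lies in $N$, so we can pick $x\in Y_3\setminus N$ and $y\in Y_{-3}\setminus N$.

Suppose that $n=m(N)+1$.
By Lemma~\ref{lem:lower}, $x$ acts on $M$ by zero, and by equivariance so does $K$.
As $\beta(K,V)=0$, it follows that $\slt=\{K,V\}$ kills $M$.
This contradicts $n\equiv1\pmod3$.

If $m(V)=m(N)$, then Lemma~\ref{lem:lower} gives $n\geq m(V)$.
Otherwise $\beta$ has rank $2$ on $Y_3\times Y_{-3}$.
By the maximality of $s$, it vanishes on the product of the hyperplanes $N\cap Y_3$ and $N\cap Y_{-3}$.
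So there are $x'\in N\cap Y_3$ and $y'\in N\cap Y_{-3}$ with $\beta(x',y)=\beta(x,y')=1$.
The operator $z=xx'$ on $M$ satisfies $[y',z]=x'$ and $[y,x']=1$, so it is non-zero.
Lemma~\ref{lem:lower} gives $2n\geq2m(N)+6=2m(V)$.
Thus \eqref{eq:E} is necessary.

Conversely, $\Sigma(V/K)$ is a $\beta$-module of height $m(V)$.
The ideal $\slt\oplus K$ of the Lie superalgebra $\slt\oplus V$ is a $0$-module of height $2$, and $L_\ev(1)^{[1]}$ is a $0$-module of height $3$.
Tensor products therefore give all heights $n\geq m(V)$ other than $m(V)+1$.
It remains to realize this last height when $m(V)=m(N)+3$.

The submodule $V^\circ:=K\oplus N$ has zero bracket or is of type (B), and $m(V^\circ)=m(N)$.
By the cases already treated, it has a $\beta$-module $M^\circ$ of height $m(N)+1$.
Let $\HH^\circ\subset\HH$ be the supergroups of the pairs $(\SL_2\times\Gm,V^\circ)\subset(\SL_2\times\Gm,V)$.
By Theorem~\ref{thm:HC},
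\[
\hy(\HH)\otimes_{\hy(\HH^\circ)}M^\circ\cong\textstyle\bigwedge(V/V^\circ)\otimes M^\circ
\]
as graded spaces.
The left hand side is thus a $\beta$-module of height $m(N)+4=m(V)+1$.
\end{proof}

\section{Highest Weights of Simple Supermodules}\label{sec:weights}
We return to $\G$ over an arbitrary field of characteristic $p>2$.

\subsection{Crossing odd walls}
Let $C$ be a chamber, let $\xi$ be a point of its closure, and put $L:=L_C(\lambda)$.
All weights $\nu$ of $L$ satisfy $\xi(\nu)\leq\xi(\lambda)$.
Let $L[\xi]$ be the sum of the weight spaces for which equality holds.

\begin{lemm}\label{lem:top}
$L[\xi]$ is the simple $\hy(\G^\xi)$-$T$-supermodule of $C$-highest weight $\lambda$.
\end{lemm}
\begin{proof}
The action of $\hy(\U_\xi^+)$ on $L[\xi]$ is trivial.
For a non-zero graded $\hy(\G^\xi)$-super-submodule $M$ of $L[\xi]$, we get $L=\hy(\G)M=\hy(\U_\xi^-)M$ by \eqref{eq:tri}.
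Comparing weights gives $M=L[\xi]$.
\end{proof}

\begin{prop}\label{prp:odd-wall}
Let $C$ and $C'$ be adjacent chambers whose common wall is not the hyperplane of an even root.
Let $\Gamma$ be the set of roots which are positive on $C$ and negative on $C'$.
Then $L_C(\lambda)\cong L_{C'}(\lambda')$ up to parity change, where
\begin{equation}\label{eq:odd-wall}
\lambda':=\lambda-\sum_{\gamma\in\Gamma}\rk\big(b^\lambda|_{\g_\odd^\gamma\times\g_\odd^{-\gamma}}\big)\,\gamma.
\end{equation}
\end{prop}
\begin{proof}
Let $\xi$ be a point of the common facet which lies on no other root hyperplane.
Then $\G^\xi$ has the pair $(T,V)$, where $V=V^-\oplus\h_\odd\oplus V^+$ and $V^+=\bigoplus_{\gamma\in\Gamma}\g_\odd^\gamma$.
Two weight vectors of $V$ have zero bracket unless their weights are opposite.

We claim that $[V,V]$ acts trivially on $V$.
Let $0\neq x\in V^\gamma$, $y\in V^{-\gamma}$ and $z\in V^\delta$.
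If $\delta\neq\pm\gamma$, then $[[x,y],z]=0$ by the Jacobi identity.
For $\delta=\pm\gamma$, we need $d\gamma([x,y])=0$, which is clear if $\gamma=\mathbf0$.
Otherwise $[x,x]=0$, and the Jacobi identity gives $2[[x,y],x]=0$, as required.

Consequently, all weights of $L[\xi]$ have the same differential on $[V,V]$.
So $L[\xi]$ is a simple graded $\Cl(V,b^\lambda)$-supermodule.
The radical $R$ of $b^\lambda|_V$ generates a nilpotent graded ideal, and hence acts by zero.
Choose weight vectors $y_1,\dots,y_s$ which form a basis of $V^-$ modulo $R\cap V^-$, and choose $x_i\in V^+$ with $b^\lambda(x_i,y_j)=\delta_{ij}$.
Then $L[\xi]$ is spanned by the spaces $y_{i_1}\cdots y_{i_k}L^\lambda$ with $i_1<\dots<i_k$.
Moreover, $x_s\cdots x_1y_1\cdots y_s$ is the identity on $L^\lambda$.
So $y_1\cdots y_sL^\lambda$ is non-zero, and its weight $\lambda'$ is the $C$-lowest weight of $L[\xi]$.

A root which is positive on $C'$ is either positive at $\xi$ or a weight of $V^-$.
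Hence $L^{\lambda'}$ is $\hy(\U_{C'}^+)$-invariant, and Lemma~\ref{lem:hw}\eqref{hw1} applies.
\end{proof}

\subsection{Even walls}
Let $\alpha\in\Psi_\eve$, with reflection $s_\alpha$.
For $\lambda\in\X(T)$ and a $T$-submodule $W\subset\g_\odd$, set
\[
m_\alpha(\lambda,W):=\frac12\sum_{\gamma\in\Deltaa_\odd\cap\mathbb{Q}_{>0}\alpha}
\langle\gamma,\alpha^\vee\rangle\,
\rk\big(b^{\lambda+s_\alpha\lambda}|_{W^\gamma\times W^{-\gamma}}\big).
\]
We call $\alpha$ \emph{exceptional} if $[\g_\odd^{3\alpha/2},\g_\odd^{-\alpha/2}]\neq0$.
Let $N_\alpha$ be the centralizer of $\g_\eve^\alpha+\g_\eve^{-\alpha}$ in $\g_\odd$, and put
\begin{equation}\label{eq:m}
m_\alpha(\lambda):=
\begin{cases}
m_\alpha(\lambda,N_\alpha)+3&\text{if $\alpha$ is exceptional and }\langle\lambda,\alpha^\vee\rangle\equiv1\ (\mathrm{mod}\ 3),\\
m_\alpha(\lambda,\g_\odd)&\text{otherwise.}
\end{cases}
\end{equation}

\begin{prop}\label{prp:even-wall}
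Let $C$ be a chamber on which $\alpha$ is positive.
Let $\xi$ be a point of its closure which lies on $\alpha^\perp$ and on no other root hyperplane.
Then $L_C(\lambda)[\xi]$ is finite-dimensional if and only if $\langle\lambda,\alpha^\vee\rangle\geq m_\alpha(\lambda)$.
Moreover, $m_\alpha(\lambda)$ is an integer, and $\alpha$ can be exceptional only if $p=3$.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:top} and Lemma~\ref{lem:hw}\eqref{hw3} for $\G^\xi$, we may assume that $\Bbbk$ is algebraically closed.
The supergroup $\G^\xi$ has the pair $(G^\xi,V)$, where $G^\xi$ has the roots $\pm\alpha$ and $V=\bigoplus_{\gamma\in\mathbb{Q}\alpha}\g_\odd^\gamma$.
Let $S$ be the largest subtorus of $\Ker(\alpha)$; it acts trivially on $V$.
The central isogeny $\SL_2\times S\to G^\xi$ has degree at most $2$, so $\Lie(G^\xi)=\slt\oplus\Lie(S)$.

Write $[x,y]=\{x,y\}+[x,y]_S$ accordingly.
Then $(\SL_2,V)$ is a Harish-Chandra pair with bracket $\{\;,\;\}$.
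By Lemma~\ref{lem:structure}, it is of type (E) exactly when $\alpha$ is exceptional.
The form $\beta(x,y):=d\lambda([x,y]_S)$ is symmetric and invariant.
The differential of $\lambda+s_\alpha\lambda$ kills $h$ and equals $2\,d\lambda$ on $\Lie(S)$.
Hence $b^{\lambda+s_\alpha\lambda}=2\beta$ on $V$.
So $m_\alpha(\lambda)$ is the bound of Proposition~\ref{prp:rank-one} for $n:=\langle\lambda,\alpha^\vee\rangle$.

If $L_C(\lambda)[\xi]$ is finite-dimensional, then it is a $\beta$-module of height $n$.
Conversely, take a $\beta$-module of height $n$, let $S$ act on it through $\lambda$, and pass to the submodule generated by its top weight space.
The kernel of the isogeny is central and acts trivially on $V$ and on that weight space.
So this submodule is a $\G^\xi$-supermodule.
By Lemma~\ref{lem:top}, it has $L_C(\lambda)[\xi]$ as a composition factor, up to parity change.
Proposition~\ref{prp:rank-one} completes the proof.
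\end{proof}

\subsection{Dominant and restricted weights}
Let $D:=\{\xi\mid\xi(\alpha)>0\text{ for all }\alpha\in\Psi_\eve\}$.
This open convex cone contains $C_0$ and meets no hyperplane of an even root.
So every chamber $C\subset D$ is reached from $C_0$ by crossing finitely many walls as in Proposition~\ref{prp:odd-wall}.
Let $\lambda_C$ be the weight obtained from $\lambda$ by applying \eqref{eq:odd-wall} at each crossing.
It is the $C$-highest weight of $L(\lambda)$, so it does not depend on the path.

For each $\alpha\in\Psi_\eve$, choose a point $\xi_\alpha$ of the facet $\overline D\cap\alpha^\perp$ which lies on no other root hyperplane.
Let $C_\alpha\subset D$ be the chamber whose closure contains $\xi_\alpha$.

\begin{deff}\label{def:d}
For $\alpha\in\Psi_\eve$ and $\lambda\in\X(T)$, set
\[
d_\alpha(\lambda):=\langle\lambda_{C_\alpha},\alpha^\vee\rangle-m_\alpha(\lambda_{C_\alpha}).
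\]
The set of \emph{$p^r$-restricted weights} is
\[
\X_r(T)^\natural:=\{\lambda\in\X(T)\mid0\leq d_\alpha(\lambda)<p^r\text{ for all }\alpha\in\Psi_\eve\}.
\]
\end{deff}

The functions $d_\alpha$ are unchanged by field extension.
Suppose that $\nu\in\X(T)$ satisfies $b^\nu=0$ and $p\mid\langle\nu,\alpha^\vee\rangle$, as is the case for $\nu\in p\X(T)$.
Then also $b^{\nu+s_\alpha\nu}=0$, so \eqref{eq:odd-wall} and \eqref{eq:m} give
\begin{equation}\label{eq:period}
d_\alpha(\lambda+\nu)=d_\alpha(\lambda)+\langle\nu,\alpha^\vee\rangle.
\end{equation}

\begin{thm}\label{thm:dominant}
We have $\X(T)^\flat=\{\lambda\in\X(T)\mid d_\alpha(\lambda)\geq0\text{ for all }\alpha\in\Psi_\eve\}$.
\end{thm}
\begin{proof}
Put $L:=L(\lambda)$.
By Propositions~\ref{prp:odd-wall} and~\ref{prp:even-wall}, $L[\xi_\alpha]$ is finite-dimensional if and only if $d_\alpha(\lambda)\geq0$.
So the inequalities are necessary.

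Assume that they hold, and let $\alpha\in\Psi_\eve$.
The action map $\hy(\G)\otimes L[\xi_\alpha]\to L$ is surjective.
It is $\hy(G^{\xi_\alpha})$-linear if $\hy(\G)$ carries the adjoint action, which is locally finite.
So $L$ is a $G^{\xi_\alpha}$-module, and its set of weights is stable under $s_\alpha$.
This set is therefore stable under the Weyl group of $G$.

By Theorem~\ref{thm:HC} for $\U_{C_0}^-$, the weights of $L$ lie in finitely many sets of the form $\nu-\mathbb{Z}_{\geq0}\Psi_\eve$.
Each of these contains only finitely many dominant weights.
Thus $L$ has finitely many weights, and it is finite-dimensional.
\end{proof}

\begin{ex}\label{ex:main}
For $t\in\Bbbk$, put $[t]:=1$ if $t\neq0$, and $[0]:=0$.
\begin{enumerate}
\item
For $\mathbb{GL}(m|n)$ and the periplectic supergroups, with the orders used in \cite{Shi24}, we may take $C_\alpha=C_0$.
Then $d_\alpha(\lambda)=\langle\lambda,\alpha^\vee\rangle$.
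For the queer supergroup, $\lambda=(c_1,\dots,c_n)$ and the $i$-th simple root $\alpha$, we get
\[
d_\alpha(\lambda)=c_i-c_{i+1}-[c_i+c_{i+1}].
\]
This recovers the dominant and restricted weights of \cite{BruKle03}.

\item\label{ex:spo}
The supergroup $\mathrm{SpO}(2|3)$ has even roots $\pm2\delta,\pm\epsilon$ and odd roots $\pm\delta,\pm\delta\pm\epsilon$.
Let $C_0$ be given by $\xi(\delta)>\xi(\epsilon)>0$.
One crossing leads to a chamber with wall $\delta^\perp$.
For $\lambda=a\delta+b\epsilon$, we get
\[
d_\epsilon(\lambda)=2b,\qquad d_{2\delta}(\lambda)=a-[a+b].
\]
Thus $p\delta+\epsilon$ is $p$-restricted for $\G$, although it is not so for $G$.

A special base in the sense of \cite[Section~5.3]{Shi24} would contain the indecomposable positive root $\gamma=\delta-\epsilon$.
It would also require that $\gamma-2\delta$ is not a root, which is false.
In the other chamber of $D$, the same happens for $\gamma=\epsilon-\delta$ and $\gamma-\epsilon$.
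So no choice of positive roots admits a special base.

\item
Let $\G$ be simply connected of type $D(2|1;\zeta)$, with $\zeta\neq0,-1$.
Its roots are $\pm2\delta$, $\pm2\epsilon_i$ and $\pm\delta\pm\epsilon_1\pm\epsilon_2$, where $\delta,\epsilon_1,\epsilon_2$ are orthogonal with squares $-(1+\zeta),1,\zeta$.
Let $C_0\subset D$ be given by $\xi(\delta)>\xi(\epsilon_1+\epsilon_2)$, and cross the walls of $\delta-\epsilon_1-\epsilon_2$ and $\delta-\epsilon_1+\epsilon_2$.
For $\lambda=c\delta+a\epsilon_1+b\epsilon_2$, put
\[
u:=[(1+\zeta)c+a+\zeta b],\qquad v:=[(1+\zeta)c+a-\zeta(b+2u)].
\]
The three numbers $d_\alpha(\lambda)$ are $a$, $b$ and $c-u-v$.
Here $\X(T)^\flat$ was first determined in \cite{CheShuWan19}.

\item\label{ex:heis}
Take the pair $(\SL_2\times\Gm,\slt^{\oplus t})$, whose bracket is the sum of the trace forms, with values in $\Lie(\Gm)$.
For $\lambda=(n,c)$, we get $d_\alpha(\lambda)=n-t[c]$.
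If $p\nmid c$, then $\lambda$ is $p^r$-restricted exactly when $t\leq n<t+p^r$.

\item
For $p=3$, the supergroup $\HH(3/1)$ of Bouarroudj and Zubkov \cite{BouZub25} has even part $\SL_2$, and its odd part is the Weyl module of highest weight $3$.
It is of type (E), with $N=0$.
Here $\X(T)^\flat=\{0,2,3,4,\dots\}$ and $\X_1(T)^\natural=\{0,2,4\}$.
So the first line of \eqref{eq:m} cannot be omitted.
\qedd
\end{enumerate}
\end{ex}

\section{Steinberg's Tensor Product Theorem}\label{sec:Ste}

\subsection{Clifford theory}
The following proposition adapts the classical approach through projective representations and Clifford theory; see \cite{Cur60,CliParSco80}.
It does not require the even part to be reductive.

\begin{prop}\label{prp:clifford}
Let $\Bbbk$ be algebraically closed, and let $\HH$ be an algebraic supergroup with smooth connected even part $H$.
Let $\pi:\HH\to Q$ be a surjective homomorphism onto a smooth algebraic group, with infinitesimal kernel $\KK$.
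\begin{enumerate}
\item\label{cl1} If an $\HH$-supermodule $S$ is simple over $\KK$, and $E$ is a simple $Q$-module, then $S\otimes\pi^*E$ is simple.
\item\label{cl2} If the reductive quotient of $Q$ has simply connected derived group, then every simple $\HH$-supermodule is of this form.
\end{enumerate}
\end{prop}
\begin{proof}
Note that $\Lie(\KK)$ contains $\Lie(\HH)_\odd$, and hence all brackets of odd elements.

\eqref{cl1}
By Burnside's theorem, $\hy(\KK)$ and the parity operator generate $\End(S)$.
So a $\KK$-super-submodule of $S\otimes\pi^*E$ has the form $S\otimes E'$.
It is $H$-stable only if $E'$ is $Q$-stable.

\eqref{cl2}
Let $L$ be a simple $\HH$-supermodule, and let $\rho:H\to\mathrm{GL}(L)$ be the action of $H$.
Let $A\subset\End(L)$ be the algebra generated by $\hy(\KK)$ and the parity operator.
It is normalized by $H$.
If $J$ is its Jacobson radical, then $JL$ is a proper $\HH$-super-submodule, so $J=0$.
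The connected group $H$ fixes the central idempotents of $A$, which are therefore even $\HH$-endomorphisms of $L$.
Thus $A$ is a simple algebra, and we can write $L=S\otimes E$ with $A=\End(S)\otimes1$.
The parity operator makes $S$ a superspace, and $E$ is purely even.

The group $H$ acts on the commutant $1\otimes\End(E)$ of $A$, and $\KK_\ev$ acts trivially on it.
This gives a homomorphism $Q\cong H/\KK_\ev\to\mathrm{PGL}(E)$.
We claim that it lifts to $\rho_E:Q\to\mathrm{GL}(E)$.
Let $Q':=Q\times_{\mathrm{PGL}(E)}\mathrm{GL}(E)$.
The reductive quotient of $Q'$ is a central extension of that of $Q$ by $\Gm$.
The induced central isogeny of derived groups is an isomorphism by hypothesis.
So $\Gm$ embeds into a torus quotient of $Q'$, and some character $\chi$ of $Q'$ is the identity on $\Gm$.
The $Q'$-module $E\otimes\chi^{-1}$ gives the required lift.

Now $\rho(g)(1\otimes\rho_E(\pi(g)))^{-1}$ centralizes $1\otimes\End(E)$.
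So it equals $\rho_S(g)\otimes1$ for a representation $\rho_S$ of $H$ on $S$.
This representation agrees with the given action on $\KK_\ev$, and it induces the given conjugation action of $H$ on $A$.
Hence it preserves parity and makes the action of $\Lie(\HH)_\odd$ on $S$ equivariant.
The relation $xy+yx=[x,y]$ holds on $S$, since $[x,y]\in\Lie(\KK_\ev)$.
By Theorem~\ref{thm:HC}, $S$ is an $\HH$-supermodule, and $L\cong S\otimes\pi^*E$.
Finally, $S$ is simple over $\KK$ by construction, and $E$ is simple because $L$ is.
\end{proof}

\subsection{A central extension}
Fix $r\geq1$.
Choose a central extension $\widetilde G\to G$ by a split torus $Z$, such that the derived group of $\widetilde G$ is simply connected.
Such an extension exists.
Indeed, $G=G^\sharp/\Lambda$, where $G^\sharp$ is the product of a split simply connected group and a split torus, and $\Lambda$ is a finite diagonalizable central subgroup.
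Embed $\Lambda$ into a split torus $Z$, and take $\widetilde G:=(G^\sharp\times Z)/\Lambda$.
If the derived group of $G$ is already simply connected, we take $\widetilde G=G$.
Let $\widetilde T$ be the preimage of $T$, and let $\widetilde L(\mu)$ be the simple $\widetilde G$-module of highest weight $\mu\in\X(\widetilde T)_+$.

We pull this extension back along $F^r:\G\to G$, and set
\[
\widehat\G:=\G\times_G\widetilde G.
\]
This is a central extension of $\G$ by $Z$.
So it is split quasireductive, with the same roots as $\G$, and the preimage $\widehat T$ of $T$ is a split maximal torus.
We regard $\X(T)$ as a subgroup of $\X(\widehat T)$, and we use the preimages of $C_0$ and $C_\alpha$ as chambers for $\widehat\G$.
The functions $d_\alpha$ for $\widehat\G$ then extend those for $\G$.
For $\lambda\in\X(T)^\flat$, the $\widehat\G$-supermodule $L(\lambda)$ is the pullback of the one for $\G$.

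The second projection $\pi:\widehat\G\to\widetilde G$ is surjective with kernel $\G_r$.
If $\widetilde G=G$, then $\widehat\G=\G$ and $\pi=F^r$.
The differential of $\pi$ kills $[\g_\odd,\g_\odd]$, and $\pi$ multiplies coroots by $p^r$.
So \eqref{eq:period} gives
\begin{equation}\label{eq:period2}
d_\alpha(\lambda+\pi^*\mu)=d_\alpha(\lambda)+p^r\langle\mu,\alpha^\vee\rangle
\qquad\big(\lambda\in\X(\widehat T),\ \mu\in\X(\widetilde T)\big).
\end{equation}

\subsection{Steinberg's tensor product theorem}

\begin{thm}\label{thm:main}
Let $\G$ be a split quasireductive supergroup over a field of characteristic $p>2$, with any choice of positive roots, and let $r\geq1$.
\begin{enumerate}
\item\label{main1}
For $\lambda\in\X(T)^\flat$, the supermodule $L(\lambda)$ is simple over $\G_r$ if and only if $\lambda\in\X_r(T)^\natural$.
\item\label{main2}
For $\lambda'\in\X_r(T)^\natural$ and $\mu\in\X(T)_+$, we have $\lambda'+p^r\mu\in\X(T)^\flat$ and
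\[
L(\lambda'+p^r\mu)\cong L(\lambda')\otimes L_\ev(\mu)^{[r]}.
\]
\item\label{main3}
For $\lambda\in\X(T)^\flat$ and $\mu\in\X(T)$, we have $\lambda-p^r\mu\in\X_r(T)^\natural$ if and only if
\begin{equation}\label{eq:floor}
\langle\mu,\alpha^\vee\rangle=\lfloor d_\alpha(\lambda)/p^r\rfloor\quad\text{for all }\alpha\in\Psi_\eve.
\end{equation}
Such a $\mu$ is dominant.
It exists for every $\lambda$ if the derived group of $G$ is simply connected.
\item\label{main4}
For arbitrary $G$ and every $\lambda\in\X(T)^\flat$, there is $\mu\in\X(\widetilde T)_+$ satisfying \eqref{eq:floor}.
For any such $\mu$,
\[
L(\lambda)\cong L(\lambda-\pi^*\mu)\otimes\pi^*\widetilde L(\mu)
\]
as $\widehat\G$-supermodules, and the first factor is simple over $\G_r$.
\end{enumerate}
\end{thm}
\begin{proof}
Part \eqref{main3} follows from \eqref{eq:period} and Theorem~\ref{thm:dominant}.
For the existence of $\mu$, recall that a weight can take arbitrary integer values on the simple coroots when the derived group is simply connected.

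Next we prove the following statement.
\begin{itemize}
\item[($*$)] If $\lambda'\in\X_r(\widehat T)^\natural$ and $\mu\in\X(\widetilde T)_+$, then $L(\lambda')$ is simple over $\G_r$, and $L(\lambda'+\pi^*\mu)\cong L(\lambda')\otimes\pi^*\widetilde L(\mu)$.
\end{itemize}
By Theorem~\ref{thm:dominant}, $L(\lambda')$ is a $\widehat\G$-supermodule.
Since $b^{\pi^*\mu}=0$, the top weight space of the tensor product is $\uu(\lambda'+\pi^*\mu)$.
So $L(\lambda'+\pi^*\mu)$ is a subquotient of the tensor product.
Also, $\widehat\G_r=\G_r\times Z_r$, and $Z$ acts on $L(\lambda')$ by a character.
So $L(\lambda')$ is simple over $\G_r$ exactly when $\dim(L(\lambda'))=\dim(L_r(\lambda'))$.
Both assertions of ($*$) are thus equalities of dimensions.
The number $c$ in Lemma~\ref{lem:hw}\eqref{hw3} is the same for $\lambda'$ and $\lambda'+\pi^*\mu$.
Hence we may assume that $\Bbbk$ is algebraically closed.

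By Proposition~\ref{prp:clifford}\eqref{cl2}, we have $L(\lambda')\cong S\otimes\pi^*\widetilde L(\kappa)$, where $S$ is simple over $\G_r$ and $\kappa\in\X(\widetilde T)_+$.
The highest weight of $S$ is $\lambda'-\pi^*\kappa$.
By Theorem~\ref{thm:dominant} and \eqref{eq:period2},
\[
0\leq d_\alpha(\lambda'-\pi^*\kappa)=d_\alpha(\lambda')-p^r\langle\kappa,\alpha^\vee\rangle<p^r\big(1-\langle\kappa,\alpha^\vee\rangle\big)
\]
for all $\alpha\in\Psi_\eve$.
So $\kappa$ vanishes on all coroots, and $\widetilde L(\kappa)$ is one-dimensional.
Thus $L(\lambda')$ is simple over $\G_r$.
By Proposition~\ref{prp:clifford}\eqref{cl1}, the tensor product in ($*$) is simple.
This proves ($*$).

For $\mu\in\X(T)_+$, we have $\pi^*\mu=p^r\mu$ and $\pi^*\widetilde L(\mu)=L_\ev(\mu)^{[r]}$.
So ($*$) contains \eqref{main2} and the ``if'' part of \eqref{main1}.

Let $\lambda\in\X(T)^\flat$.
By the choice of $\widetilde G$, there is $\mu\in\X(\widetilde T)$ satisfying \eqref{eq:floor}.
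It is dominant by Theorem~\ref{thm:dominant}, and $\lambda-\pi^*\mu\in\X_r(\widehat T)^\natural$ by \eqref{eq:period2}.
Now ($*$) gives \eqref{main4}.
If $L(\lambda)$ is simple over $\G_r$, then \eqref{main4} forces $\dim(\widetilde L(\mu))=1$.
So all the numbers in \eqref{eq:floor} are zero, and $\lambda\in\X_r(T)^\natural$.
This completes the proof of \eqref{main1}.
\end{proof}

\begin{rem}
By part \eqref{main1}, $\X_r(T)^\natural$ does not depend on the choice of the chambers $C_\alpha$.
Under the hypotheses of \cite[Section~5.4]{Shi24}, it is shown there that the restricted weights of that paper give supermodules which are simple over $\G_r$.
Those weights therefore lie in $\X_r(T)^\natural$, and part \eqref{main2} contains the tensor product theorem of \cite{Shi24}.
The central extension in \eqref{main4} cannot be avoided: for $\G=\mathrm{PGL}_2$, $r=1$ and $\langle\lambda,\alpha^\vee\rangle=p+1$, equation \eqref{eq:floor} has no solution in $\X(T)$.
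\qedd
\end{rem}

Let $\X_0(T)$ be the group of weights which vanish on all coroots of $G$.

\begin{cor}\label{cor:main}
Suppose that the derived group of $G$ is simply connected.
\begin{enumerate}
\item
The natural map $\X_r(T)^\natural/p^r\X_0(T)\to\X(T)/p^r\X(T)$ is bijective, and every simple $\G_r$-supermodule extends to $\G$.
\item
The set $\X(T)^\flat$ consists exactly of the weights $\lambda=\lambda_0+p\lambda_1+\dots+p^m\lambda_m$ with $\lambda_0\in\X_1(T)^\natural$ and $0\leq\langle\lambda_i,\alpha^\vee\rangle<p$ for all $i\geq1$ and $\alpha\in\Psi_\eve$.
For every such expression,
\[
L(\lambda)\cong L(\lambda_0)\otimes L_\ev(\lambda_1)^{[1]}\otimes\dots\otimes L_\ev(\lambda_m)^{[m]}.
\]
\end{enumerate}
In particular, all simple characters of $\G$ are determined by $p^{\dim(T)}$ of them together with the simple characters of $G$.
\end{cor}
\begin{proof}
For every $\lambda\in\X(T)$, equation \eqref{eq:floor} has a solution $\mu\in\X(T)$, which is unique modulo $\X_0(T)$.
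By \eqref{eq:period}, this gives the bijection.
For $\lambda'\in\X_r(T)^\natural$, Theorem~\ref{thm:main}\eqref{main1} gives $L(\lambda')\cong L_r(\lambda')$ over $\G_r$.
So the first claim follows from Lemma~\ref{lem:hw}\eqref{hw2}.
For the second, apply Theorem~\ref{thm:main}\eqref{main2} and \eqref{main3} with $r=1$.
Then expand $\mu$ in base $p$, and apply the classical theorem \cite[Part~II, Corollary~3.17]{Jan03} to $L_\ev(\mu)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BouZub25}
S.~Bouarroudj and A.~N. Zubkov, \emph{Almost-simple algebraic supergroups}, arXiv:2511.16293.

\bibitem{BruKle03}
J.~Brundan and A.~Kleshchev, \emph{Modular representations of the supergroup $Q(n)$, I}, J. Algebra \textbf{260} (2003), 64--98.

\bibitem{BruKuj03}
J.~Brundan and J.~Kujawa, \emph{A new proof of the Mullineux conjecture}, J. Algebraic Combin. \textbf{18} (2003), 13--39.

\bibitem{CheShuWan19}
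S.-J. Cheng, B.~Shu and W.~Wang, \emph{Modular representations of exceptional supergroups}, Math. Z. \textbf{291} (2019), 635--659.

\bibitem{CliParSco80}
E.~Cline, B.~Parshall and L.~Scott, \emph{On the tensor product theorem for algebraic groups}, J. Algebra \textbf{63} (1980), 264--267.

\bibitem{Cur60}
C.~W. Curtis, \emph{Representations of Lie algebras of classical type with applications to linear groups}, J. Math. Mech. \textbf{9} (1960), 307--326.

\bibitem{Hay23}
T.~Hayashi, \emph{Classification of irreducible representations of affine group superschemes and the division superalgebras of their endomorphisms}, arXiv:2309.15967.

\bibitem{Jan03}
J.~C. Jantzen, \emph{Representations of algebraic groups}, 2nd ed., Math. Surveys Monogr., vol.~107, Amer. Math. Soc., 2003.

\bibitem{Kan24}
A.~S. Kannan, \emph{The Steinberg tensor product theorem for general linear group schemes in the Verlinde category}, arXiv:2404.02786.

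\bibitem{Kuj06}
J.~Kujawa, \emph{The Steinberg tensor product theorem for $GL(m|n)$}, Contemp. Math., vol.~413, Amer. Math. Soc., 2006, 123--132.

\bibitem{Mas05}
A.~Masuoka, \emph{The fundamental correspondences in super affine groups and super formal groups}, J. Pure Appl. Algebra \textbf{202} (2005), 284--312.

\bibitem{Mas12}
A.~Masuoka, \emph{Harish-Chandra pairs for algebraic affine supergroup schemes over an arbitrary field}, Transform. Groups \textbf{17} (2012), 1085--1121.

\bibitem{MasShi18}
A.~Masuoka and T.~Shibata, \emph{On functor points of affine supergroups}, J. Algebra \textbf{503} (2018), 534--572.

\bibitem{PenSer94}
I.~Penkov and V.~Serganova, \emph{Generic irreducible representations of finite-dimensional Lie superalgebras}, Internat. J. Math. \textbf{5} (1994), 389--419.

\bibitem{Shi20}
T.~Shibata, \emph{Borel--Weil theorem for algebraic supergroups}, J. Algebra \textbf{547} (2020), 179--219.

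\bibitem{Shi24}
T.~Shibata, \emph{Frobenius kernels of algebraic supergroups and Steinberg's tensor product theorem}, Algebr. Represent. Theory \textbf{27} (2024), 927--959. References are to the corrected version, arXiv:2206.06000.

\bibitem{ShuWan08}
B.~Shu and W.~Wang, \emph{Modular representations of the ortho-symplectic supergroups}, Proc. Lond. Math. Soc. (3) \textbf{96} (2008), 251--271.

\bibitem{Zub26}
A.~N. Zubkov, \emph{Quasi-reductive supergroups with small even parts}, arXiv:2602.14597.

\end{thebibliography}

\end{document}
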